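\documentclass[11pt, a4paper]{article}
\usepackage[a4paper, margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{indentfirst}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\Id}{Id}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\vv}{\mathbf{v}}

\title{\textbf{Finsler surfaces with vanishing Berwald--Weyl curvature}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

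\maketitle

\begin{abstract}
In dimension two, the counterpart of scalar flag curvature is the vanishing of the Berwald--Weyl curvature. We prove that a complete Finsler surface of finite area with this property is hyperbolic or locally Minkowski up to a closed $1$-form, unless it is covered by a sphere on which every cut locus is a point. Nothing is assumed about the form of the metric, its reversibility, or the sign of its curvature. It follows that a closed geodesically reversible Finsler surface is locally projectively flat if and only if its Berwald--Weyl curvature vanishes. The proof constructs a canonical connection on the space of geodesics and determines its curvature by recurrence. We also show that a Randers surface has vanishing Berwald--Weyl curvature exactly when its stationary Lorentzian lift is conformally flat, which gives an explicit local normal form.
\end{abstract}

\section{Introduction and main results}

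A Finsler metric in dimension $n\ge3$ has scalar flag curvature exactly when its projective Weyl curvature vanishes. On a surface this condition is empty. Its place is taken by the vanishing of the \emph{Berwald--Weyl curvature} \cite{Berwald1941,Shen2001,ShenSun2024}, much as the Cotton tensor replaces the conformal Weyl tensor in dimension three. Let $X,H,V$ be the geodesic, horizontal and vertical fields of Cartan's frame on the unit tangent bundle, and let $K$ be the flag curvature. Up to a nonzero factor, the Berwald--Weyl curvature is the function
\begin{equation}\label{eq:W0}
W=HK-\tfrac13\,XVK .
\end{equation}
The equation $W=0$ depends only on the oriented unparametrized geodesics. It holds for all metrics of constant flag curvature and for all locally projectively flat metrics. Berwald \cite{Berwald1941} showed that a Finsler surface is locally projectively flat if and only if both $W$ and the Douglas curvature vanish; see also \cite{Bryant1997}. Locally these two conditions are independent.

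Global results are known under stronger hypotheses. Akbar-Zadeh \cite{AkbarZadeh1988} proved that a closed Finsler manifold of constant flag curvature $K\le0$ is Riemannian or locally Minkowski. Bryant \cite{Bryant2006}, using a theorem of LeBrun and Mason \cite{LeBrunMason2002}, proved that a geodesically reversible Finsler $2$-sphere with $K=1$ is projectively flat. For projectively flat geometry on closed manifolds there are the rigidity theorems of Benoist \cite{Benoist2004} and of \'Alvarez Paiva and Barbosa Gomes \cite{AlvarezGomes2018}. In dimension $n\ge3$, Mo and Shen \cite{MoShen2005} showed that a closed manifold of negative scalar flag curvature is of Randers type. Recently Feng \cite{Feng2026} found a local normal form for all Randers metrics of scalar flag curvature in dimension $n\ge3$, by proving that their stationary Lorentzian lifts are conformally flat. That argument does not say which Randers surfaces have the normal form.

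Our aim is to solve the equation $W=0$ globally for arbitrary Finsler metrics. All metrics are smooth and strongly convex, and need not be reversible. \emph{Complete} means forward and backward complete, and \emph{area} means Holmes--Thompson area.

\begin{theorem}\label{thm:main}
Let $(M,F)$ be a connected complete Finsler surface of finite area, for instance a closed one. If $W=0$, then one of the following holds.
\begin{enumerate}
\item[\textup{(i)}] $F=\alpha+\beta$, where $\alpha$ is a complete Riemannian metric of constant negative curvature and $\beta$ is a closed $1$-form.
\item[\textup{(ii)}] $M$ is a torus or a Klein bottle and $F=F_0+\beta$, where $F_0$ is locally Minkowski and $\beta$ is a closed $1$-form.
\item[\textup{(iii)}] The universal cover of $M$ is a sphere on which the cut locus of every point is a single point.
\end{enumerate}
Conversely, the metrics in \textup{(i)} and \textup{(ii)} satisfy $W=0$.
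\end{theorem}

Thus the classification is complete on every surface other than $S^2$ and $\R P^2$. On these two surfaces we do not obtain an explicit list; case (iii) includes all metrics with $K=1$. We can say more when $F$ is \emph{geodesically reversible}, that is, when the reverse of each geodesic is a geodesic up to parametrization.

\begin{corollary}\label{cor:beltrami}
Let $(M,F)$ be a connected complete Finsler surface of finite area. Assume that $F$ is geodesically reversible, or that $M$ is neither $S^2$ nor $\R P^2$. Then $F$ is locally projectively flat if and only if $W=0$.
\end{corollary}

In this setting, therefore, one of Berwald's two conditions implies the other. Katok's metrics show that some assumption on $S^2$ is needed (Example~\ref{ex:katok}).

The same computations give a local statement, which identifies the two-dimensional form of Feng's theorem.

\begin{theorem}\label{thm:randers}
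For a Randers metric $F=\alpha+\beta$ on a surface, with $\alpha=\sqrt a$, the following are equivalent.
\begin{enumerate}
\item[\textup{(i)}] $W=0$.
\item[\textup{(ii)}] The Lorentzian metric $\hat g=a-(dt-\beta)^2$ is locally conformally flat.
\item[\textup{(iii)}] Each point has a coordinate $x\in\R^2=\mathbb C$ in which
\[
F(x,y)=\frac{\sqrt{(v^2-|w|^2)|y|^2+\langle w,y\rangle^2}+\langle w,y\rangle}{v^2-|w|^2}+df_x(y).
\]
Here $v=c_0+\langle c_1,x\rangle+c_2|x|^2$ has constant coefficients, $w$ is a complex polynomial in $x$ of degree at most two, $v>|w|$, and $f$ is smooth.
\end{enumerate}
\end{theorem}

Two classical ideas enter the proofs. The first is Cartan's duality for path geometries \cite{Cartan1924}, used in Finsler geometry by Bryant \cite{Bryant1997,Bryant2006}: when $W=0$, the points of $M$ are the geodesics of a projective structure on the space of geodesics. The second is that a flow with unbounded derivative has few invariant tensors. Kanai \cite{Kanai1988} applied this to the curvature of an invariant connection for Anosov geodesic flows; see also \cite{Ghys1987}. Here no hyperbolicity is available, and most of the work concerns the case in which the Ricci tensor of the connection is degenerate.

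\vskip 3mm

Section~\ref{sec:prelim} sets up Cartan's frame in the presence of a magnetic field. Section~\ref{sec:connection} constructs the connection and relates its Ricci tensor to the affine curvature of the dual unit circles. Theorem~\ref{thm:randers} is proved in Section~\ref{sec:randers}. Section~\ref{sec:global} proves Theorem~\ref{thm:main}, together with a version for magnetic flows in which the horocycle flow appears (Theorem~\ref{thm:magnetic}). Section~\ref{sec:examples} contains examples and the proof of Corollary~\ref{cor:beltrami}.

\section{Preliminaries}\label{sec:prelim}

Unless stated otherwise, $M$ is connected and oriented. Let $\pi\colon N\to M$ be the circle bundle of tangent rays, identified with the unit tangent bundle of $F$. Cartan's coframe on $N$ satisfies \cite{BaoChernShen2000,Bryant1997}
\begin{equation}\label{eq:structure}
d\omega_1=-\omega_2\wedge\omega_3,\qquad
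d\omega_2=-\omega_3\wedge(\omega_1-I\omega_2),\qquad
d\omega_3=-(K_0\omega_1-J_0\omega_3)\wedge\omega_2 .
\end{equation}
Here $\omega_1$ is the Hilbert form, $I$ is the Cartan scalar and $K_0$ is the flag curvature. The dual frame $X_0,H_0,V$ has brackets
\[
[V,X_0]=H_0,\qquad [H_0,V]=X_0+IH_0+J_0V,\qquad [X_0,H_0]=K_0V .
\]
The area of $M$ is a fixed multiple of the volume of $N$ for $\omega_1\wedge\omega_2\wedge\omega_3$.

A \emph{magnetic system} is a pair $(F,\Omega)$, where $\Omega$ is a $2$-form on $M$. Its \emph{paths} are the oriented curves that are locally extremals of $F+\beta$, where $d\beta=\Omega$. Write $\pi^*\Omega=-b\,\omega_1\wedge\omega_2$. Since this form is invariant under $V$, we have $Vb=-Ib$. Put
\[
\omega=-(d\omega_1+\pi^*\Omega)=\omega_2\wedge(\omega_3-b\,\omega_1),\qquad
X=X_0+bV,\qquad H=H_0-IbV .
\]
The form $\omega$ is closed, its kernel is spanned by $X$, and $\omega(H,V)=1$. The flow $\phi_t$ of $X$ projects to the unit speed paths. It preserves $\omega$ and the volume form $\omega_1\wedge\omega=\omega_1\wedge\omega_2\wedge\omega_3$. Computing modulo $V$ in the last two brackets, we find functions $J$ and $K$ such that
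\begin{equation}\label{eq:brackets}
[V,X]=H,\qquad [H,V]=X+IH+JV,\qquad [X,H]=KV-bX .
\end{equation}
The Jacobi identity gives
\begin{equation}\label{eq:bianchi}
XI=J+b,\qquad XJ+IK+VK=0 .
\end{equation}
We extend \eqref{eq:W0} to magnetic systems by
\begin{equation}\label{eq:W}
W=HK-\tfrac13XVK-\tfrac16X^2b-\tfrac32\,bK .
\end{equation}

If $\beta$ is a $1$-form and $F-\beta$ is a Finsler metric, we call $(F-\beta,\Omega+d\beta)$ \emph{gauge equivalent} to $(F,\Omega)$. The two systems have the same form $\omega$, and hence the same paths. There is a canonical gauge. The norm $F(x,\cdot)$ is the support function of the \emph{dual disc}
\[
\{\xi\in T_x^*M:\ \xi(y)\le F(x,y)\text{ for all }y\}.
\]
Let $\beta_x$ be the centroid of this disc. It is an interior point and depends smoothly on $x$. We call $(F-\beta,\Omega+d\beta)$ the \emph{centred system}. Its metric is Riemannian if and only if the dual discs of $F$ are bounded by ellipses.

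\vskip 2mm

Let $E=TN/\R X$. We write $\bar A$ for the class in $E$ of a vector $A$, and put $\hh=\bar H$ and $\vv=\bar V$. The form $\omega$ is an area form on $E$. For $z\in N$, let $L_z(t)\subset E_z$ be the pull-back under $d\phi_t$ of the line $\R\vv\subset E_{\phi_tz}$. Since $[X,V]=-H$, the curve $t\mapsto L_z(t)$ is an immersion into the circle $\mathbb P(E_z)$.

A time $t\ne0$ is \emph{conjugate} for $z$ if $L_z(t)=L_z(0)$. For $\Omega=0$ this is the usual notion, because the flow then preserves $\omega_1$. A system has no conjugate points if and only if every curve $L_z$ is injective.

\section{Characterization via a connection on the space of paths}\label{sec:connection}

A connection $\nabla$ on the bundle $E\to N$ will be called \emph{torsion-free} if $\nabla_A\bar B-\nabla_B\bar A=\overline{[A,B]}$ for all vector fields $A,B$. In that case $\nabla_X$ is the Lie derivative along the flow. We write $R(A,B)=[\nabla_A,\nabla_B]-\nabla_{[A,B]}$.

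\begin{proposition}\label{prop:connection}
There is a unique torsion-free connection $\nabla$ on $E$ such that
\[
\nabla\omega=0,\qquad \nabla_V\vv\in\R\vv,\qquad R(X,V)=0 .
\]
It satisfies $R(X,H)\vv=0$ and $R(X,H)\hh=-W\vv$.
\end{proposition}

\begin{proof}
By \eqref{eq:brackets}, the torsion-free connections satisfying the first two conditions are those of the form
\begin{equation}\label{eq:connection}
\begin{aligned}
\nabla_X\vv&=-\hh, & \nabla_V\vv&=p_1\vv, & \nabla_H\vv&=p_3\vv+p_4\hh,\\
\nabla_X\hh&=K\vv, & \nabla_V\hh&=-p_1\hh+p_2\vv, & \nabla_H\hh&=-p_3\hh+p_5\vv,
\end{aligned}
\end{equation}
with $p_1+p_4=I$ and $p_3-p_2=J$. From $R(X,V)=[\nabla_X,\nabla_V]+\nabla_H$ we obtain
\begin{align*}
R(X,V)\vv&=(Xp_1+p_2+p_3)\vv+(p_4-2p_1)\hh,\\
R(X,V)\hh&=-(Xp_1+p_2+p_3)\hh+(Xp_2-2Kp_1-VK+p_5)\vv .
\end{align*}
By \eqref{eq:bianchi}, these expressions vanish if and only if
\begin{equation}\label{eq:coefficients}
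p_1=\frac I3,\quad p_2=-\frac{2J}3-\frac b6,\quad p_3=\frac J3-\frac b6,\quad p_4=\frac{2I}3,\quad p_5=\frac{VK}3+\frac{Xb}6 .
\end{equation}
Next, $R(X,H)=[\nabla_X,\nabla_H]-K\nabla_V+b\nabla_X$. Using \eqref{eq:bianchi} and \eqref{eq:coefficients},
\[
R(X,H)\vv=\bigl(Xp_3+K(p_4-p_1)+p_5\bigr)\vv+(Xp_4-2p_3-b)\hh=0 .
\]
Since $R(X,H)$ is trace-free, $R(X,H)\hh$ is a multiple of $\vv$. The coefficient is
\[
Xp_5-HK-K(2p_3+p_2)+bK=Xp_5-HK+\tfrac32bK=-W .\qedhere
\]
\end{proof}

The conditions in Proposition~\ref{prop:connection} involve only $\omega$ and the fibres of $\pi$. Hence $\nabla$ is the same for gauge equivalent systems. By a \emph{local quotient} we mean the orbit space $Q$ of a flow box in $N$. It is a surface with area form $\omega$, and the fibres of $\pi$ project to immersed curves in it.

\begin{corollary}\label{cor:dual}
The following are equivalent:
\begin{enumerate}
\item[\textup{(i)}] $W=0$;
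\item[\textup{(ii)}] $\nabla$ is invariant under the flow and descends to the local quotients;
\item[\textup{(iii)}] near each point of $N$, the fibres of $\pi$ project to unparametrized geodesics of some torsion-free connection on a local quotient.
\end{enumerate}
In particular, the condition $W=0$ depends only on the paths.
\end{corollary}

\begin{proof}
The Lie derivative of $\nabla$ along $X$ is $R(X,\cdot)$, so (i) and (ii) are equivalent. They imply (iii), because $\nabla_V\vv\in\R\vv$.

Assume (iii). Adding $\vartheta\otimes\Id+\Id\otimes\vartheta$ to the given connection, for a $1$-form $\vartheta$, preserves its unparametrized geodesics and changes the induced connection on area forms by $-3\vartheta$. We may therefore assume that it preserves $\omega$. Its pull-back to $E$ then satisfies the conditions of Proposition~\ref{prop:connection} and has $R(X,\cdot)=0$. Hence $W=0$.
\end{proof}

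For the rest of this section assume $W=0$. A tensor field $T$ on $E$ is \emph{invariant} if $\nabla_XT=0$, that is, if it descends to the local quotients. The covariant derivative of an invariant tensor is again an invariant tensor on $E$.

Let $P$ be the Ricci tensor of $\nabla$ on the local quotients. It is symmetric, because $\nabla$ preserves $\omega$, and
\begin{equation}\label{eq:ricci}
P(\xi,\eta)=\omega\bigl(R(H,V)\xi,\eta\bigr),\qquad
R(\xi,\eta)\zeta=P(\eta,\zeta)\xi-P(\xi,\zeta)\eta .
\end{equation}
Define a function $\Delta$ and a covector field $D$ by
\[
\Delta=P(\hh,\hh)P(\vv,\vv)-P(\hh,\vv)^2,\qquad
(\nabla_\xi P)(\eta,\zeta)-(\nabla_\eta P)(\xi,\zeta)=\omega(\xi,\eta)D(\zeta).
\]
The fields $P,\Delta,D$ are smooth on $N$, invariant, and independent of the gauge. The field $D$ is the Liouville tensor of $\nabla$; it vanishes if and only if $\nabla$ is projectively flat on the local quotients \cite{Cartan1924}.

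\begin{lemma}\label{lem:ellipse}
Each fibre of $\pi$ contains a point where $P(\vv,\vv)>0$. If $(\nabla_\vv P)(\vv,\vv)=0$ on $N$, then the centred metric is Riemannian.
\end{lemma}

\begin{proof}
The function $r=P(\vv,\vv)$ is the $\hh$-component of $R(H,V)\vv$. By \eqref{eq:brackets}, \eqref{eq:connection} and \eqref{eq:coefficients},
\[
r=1-Vp_4+2p_1p_4-Ip_4=1-\tfrac23VI-\tfrac29I^2 .
\]
Fix $x\in M$, and denote the derivative along $V$ on the fibre $N_x$ by a prime. The Hilbert form gives a parametrization $\xi\colon N_x\to T_x^*M$ of the boundary of the dual disc. By \eqref{eq:structure},
\[
\xi''=I\xi'-\xi .
\]
Write $\xi\wedge\xi'$ as $\psi^3$ times a fixed area element, with $\psi>0$. Then $\psi'=\frac13I\psi$, and so $r=1-2\psi''/\psi$. Thus $r\ge1$ at a maximum of $\psi$.

Introduce a parameter $s$ by $\partial_s=\psi^{-1}V$. Then
\[
\xi_s=\psi^{-1}\xi',\qquad \xi_{ss}=\psi^{-2}\bigl(\tfrac23I\xi'-\xi\bigr),\qquad \xi_{sss}=-\frac r{\psi^2}\,\xi_s .
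\]
On the other hand, $(\nabla_\vv P)(\vv,\vv)=r'-\frac23Ir=\psi^2(r/\psi^2)'$. If this vanishes, then $r/\psi^2$ is a positive constant $k^2$. Hence $\xi=\xi_0+\xi_1\cos ks+\xi_2\sin ks$ is an ellipse.
\end{proof}

We shall need the following explicit form of projective duality.

\begin{lemma}\label{lem:develop}
Suppose that $W=0$ and $D=0$. Let $\hat N$ and $\tilde M$ be the universal covers of $N$ and $M$, and let $S^2$ be the sphere of rays in $(\R^3)^*$. There are maps $\Phi\colon\hat N\to\R^3$ and $\nu\colon\hat N\to(\R^3)^*$, constant along the flow, and a local diffeomorphism $\dev\colon\tilde M\to S^2$, with the following properties.
\begin{enumerate}
\item[\textup{(i)}] $\det(\Phi,d\Phi(\xi),d\Phi(\eta))=\omega(\xi,\eta)$.
\item[\textup{(ii)}] $\nu(\Phi)=1$, and $d\nu(\xi)=0$ whenever $P(\xi,\cdot)=0$.
\item[\textup{(iii)}] The covectors in the ray $\dev(\pi\phi_tz)$ have kernel $\R\Phi(z)+d\Phi(L_z(t))$.
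\end{enumerate}
In particular, $\dev$ maps each path into a great circle.
\end{lemma}

\begin{proof}
On $E\oplus\R$ define a connection by
\[
\tilde\nabla_A(\xi,s)=\bigl(\nabla_A\xi+s\bar A,\ As-P(\bar A,\xi)\bigr).
\]
By \eqref{eq:ricci}, its curvature sends $(\xi,s)$ to $(0,-\omega(A,B)D(\xi))$, so it is flat. It also preserves the volume element $ds\wedge\omega$. Over $\hat N$ we may therefore identify $E\oplus\R$ with the trivial bundle $\R^3$, preserving connections and volume elements.

Let $\Phi=(0,1)$ and $\nu(\xi,s)=s$. Then $d\Phi(A)=(\bar A,0)$ and $d\nu(A)(\xi,s)=P(\bar A,\xi)$. This gives (i) and (ii).

Let $p(\xi,s)=\omega(\xi,\vv)$. The kernel $\R\vv\oplus\R$ of $p$ is parallel along $V$. So the ray of $p$ is constant on the fibres of $\hat N\to\tilde M$, which are connected, and defines the map $\dev$. On the basis $\Phi,(\vv,0)$ of $\ker p$, the covector $Xp$ takes the values $0,1$, while $(Hp)(\Phi)=-1$. Hence $p,Xp,Hp$ are independent, and $\dev$ is a local diffeomorphism. Finally, (iii) follows from $\Phi\circ\phi_t=\Phi$.
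\end{proof}

\section{Local normal form for Randers surfaces}\label{sec:randers}

A Randers metric $\alpha+\beta$ is gauge equivalent to the magnetic system $(\alpha,d\beta)$. We first compute $W$ and $\Delta$ for such systems.

\begin{lemma}\label{lem:riemannian}
Let $F=\sqrt a$ be Riemannian with Gauss curvature $\kappa$, and let $\Omega=-b\,\mathrm{vol}_a$. At a unit vector $y$, with $(y,e)$ a positive orthonormal basis, one has
\[
K=\kappa+b^2-db(e).
\]
Moreover, $W=0$ if and only if
\begin{equation}\label{eq:system}
d\bigl(\kappa+\tfrac32b^2\bigr)=0,\qquad \Hess b=-b(\kappa+b^2)\,a ,
\end{equation}
and in that case $\Delta=K$.
\end{lemma}

\begin{proof}
Here $I=J_0=0$ and $H=H_0$. Substituting $X_0=X-bV$ in the brackets gives $J=-b$ and $K=\kappa+b^2-Hb$. We also have
\[
VK=Xb,\qquad H^2b=\Hess b(e,e),\qquad X^2b=\Hess b(y,y)+b\,Hb .
\]
Formula \eqref{eq:W} becomes
\[
W=d\bigl(\kappa+\tfrac32b^2\bigr)(e)-\Hess b(e,e)-\tfrac12\Hess b(y,y)-\tfrac32b(\kappa+b^2).
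\]
The first term is odd in $y$ and the others are even. Comparing the even part at $y$ and at $e$, we see that $W=0$ is equivalent to \eqref{eq:system}.

The coefficients \eqref{eq:coefficients} are $p_1=p_4=0$, $p_2=-p_3=b/2$ and $p_5=Xb/2$. Since $VXb=Hb$, we get
\[
R(H,V)\vv=\hh,\qquad R(H,V)\hh=(Hp_2+2p_2p_3-Vp_5-K+bp_2)\vv=-K\vv .
\]
Thus $P(\vv,\vv)=1$, $P(\vv,\hh)=0$ and $P(\hh,\hh)=K$.
\end{proof}

Up to conventions on signature, \eqref{eq:system} is the Kaluza--Klein reduction of the Cotton equation studied in \cite{GIJP2003}. We include the short computation.

\begin{proof}[Proof of Theorem~\ref{thm:randers}]
The statement is local. Write $d\beta=-b\,\mathrm{vol}_a$, put $m=-b/2$, and let $j$ be the rotation through a right angle. Let $T=\partial_t$, and identify vector fields $Y,Z$ on $M$ with their $\hat g$-horizontal lifts. By \cite[proof of Lemma~2.3]{Feng2026}, the Levi-Civita connection of $\hat g$ is
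\[
\hat\nabla_YZ=\nabla^a_YZ+m\,a(jY,Z)T,\qquad \hat\nabla_YT=\hat\nabla_TY=m\,jY,\qquad \hat\nabla_TT=0 .
\]
Its Ricci tensor has components
\[
\Ric(Y,Z)=(\kappa+2m^2)a(Y,Z),\qquad \Ric(T,Y)=dm(jY),\qquad \Ric(T,T)=2m^2 .
\]
Hence the Schouten tensor $\mathsf S=\Ric-\frac14\Scal\,\hat g$ is given by
\[
\mathsf S(Y,Z)=\tfrac12(\kappa+3m^2)a(Y,Z),\qquad \mathsf S(T,Y)=dm(jY),\qquad \mathsf S(T,T)=\tfrac12(\kappa+5m^2).
\]
For the Cotton tensor $\mathsf C(A,B,\cdot)=(\hat\nabla_A\mathsf S)(B,\cdot)-(\hat\nabla_B\mathsf S)(A,\cdot)$ we obtain
\begin{align*}
\mathsf C(Y,T,Z)&=\bigl(\Hess m+m(\kappa+4m^2)a\bigr)(Y,jZ),\\
\mathsf C(Y,jY,jY)&=\tfrac12\,d(\kappa+6m^2)(Y)\qquad\text{for }|Y|_a=1 .
\end{align*}
These components determine $\mathsf C$, since it is trace-free and its cyclic sum vanishes. Thus $\mathsf C=0$ is equivalent to \eqref{eq:system}. A three-dimensional metric is locally conformally flat if and only if its Cotton tensor vanishes, so Lemma~\ref{lem:riemannian} gives the equivalence of (i) and (ii).

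The equivalence of (ii) and (iii) is proved in \cite[Section~4]{Feng2026}. The passage there between local conformal flatness and the normal form uses only Lemmas~4.2 and~4.3 of that paper, which hold for $n=2$. In this dimension the vector field $w$ of \cite[Theorem~1.1]{Feng2026} is a general complex polynomial of degree at most two.
\end{proof}

\section{Global classification}\label{sec:global}

We first show that a single conjugate point forces the surface to be a sphere.

\begin{lemma}\label{lem:refocus}
Let $(M,F)$ be a complete Finsler surface with $W=0$ that has a conjugate point. Then $M$ is a sphere, and there are smooth maps $\ell\colon M\to(0,\infty)$ and $\sigma\colon M\to M$ with the following properties.
\begin{enumerate}
\item[\textup{(i)}] Every unit speed geodesic from $x$ has its first conjugate point at time $\ell(x)$, and this point is $\sigma(x)$.
\item[\textup{(ii)}] The map $\exp_x$ sends the open disc of radius $\ell(x)$ bijectively onto $M\setminus\{\sigma(x)\}$.
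\end{enumerate}
In particular, the cut locus of $x$ is $\{\sigma(x)\}$.
\end{lemma}

\begin{proof}
Let $\tau(z)\in(0,\infty]$ be the first positive conjugate time of $z$. Since the curves $L_z$ are immersions, $\tau$ is finite on an open set and is smooth there. Suppose that $z_0\in N_x$ and $\tau(z_0)=\ell<\infty$, and put $x'=\pi\phi_\ell z_0$.

By Corollary~\ref{cor:dual}, the curves $\phi_\ell(N_x)$ and $N_{x'}$ project to geodesics of $\nabla$ in a local quotient at $\phi_\ell z_0$. These geodesics are tangent, because $\ell$ is a conjugate time, so they coincide locally. Hence there is a smooth function $s$ near $z_0$ in $N_x$ with $s(z_0)=\ell$ and $\phi_{s(z)}z\in N_{x'}$. The map $z\mapsto\phi_{s(z)}z$ pulls $\omega_1$ back to $\omega_1+ds$, and $\omega_1$ vanishes on both fibres. Thus $s\equiv\ell$. In particular $\ell$ is a conjugate time for all $z\in N_x$ near $z_0$, and so $\tau=\ell$ there.

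The set $\{z\in N_x:\tau(z)=\ell,\ \pi\phi_\ell z=x'\}$ is therefore open. It is also closed, since $\tau$ is finite, hence continuous, at each of its limit points. So it is all of $N_x$. The map $\phi_\ell\colon N_x\to N_{x'}$ is an injective immersion between circles, and thus a diffeomorphism.

Collapse the boundary of the closed disc of radius $\ell$ in $T_xM$ to a point. Then $\exp_x$ induces a map $S^2\to M$. This map is a local homeomorphism on the open disc. It is also one at the collapsed point, as we see from backward geodesic polar coordinates at $x'$. It is therefore a covering, and it is a homeomorphism because $M$ is oriented. This proves (i) and (ii) at $x$.

The set of points $x$ with these properties is open. It is closed because $\ell(x)=d(x,\sigma(x))$ is bounded by the diameter. Hence it is all of $M$, and smoothness of $\ell$ and $\sigma$ follows from that of $\tau$.
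\end{proof}

In the absence of conjugate points, the classification holds for magnetic systems.

\begin{theorem}\label{thm:magnetic}
Let $(M,F)$ be a complete Finsler surface of finite area, and let $\Omega$ be a $2$-form on $M$. Suppose that $(F,\Omega)$ satisfies $W=0$ and has no conjugate points. Then its centred system $(F_0,\Omega_0)$ is one of the following:
\begin{enumerate}
\item[\textup{(a)}] $F_0$ is Riemannian of constant negative curvature, and $\Omega_0=0$;
\item[\textup{(b)}] $F_0$ is locally Minkowski, and $\Omega_0=0$;
\item[\textup{(c)}] $F_0$ is Riemannian of constant curvature $-b^2$, and $\Omega_0=-b\,\mathrm{vol}$, for a constant $b\ne0$.
\end{enumerate}
\end{theorem}

We keep these hypotheses until the theorem is proved. Call $z\in N$ \emph{recurrent} if its orbit accumulates at $z$ both as $t\to+\infty$ and as $t\to-\infty$. The flow is complete and preserves a finite smooth volume, so recurrent points are dense by Poincar\'e's theorem.

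\begin{lemma}\label{lem:invariants}
Let $U\subset N$ be an invariant open set.
\begin{enumerate}
\item[\textup{(i)}] If $P$ is nondegenerate on $U$, then it is indefinite there, and every invariant tensor of odd rank vanishes on $U$.
\item[\textup{(ii)}] Let $\lambda$ be a nowhere vanishing invariant covector field on $U$. Then every invariant symmetric $2$-tensor on $U$ is a pointwise multiple of $\lambda\otimes\lambda$, and every invariant covector field is a pointwise multiple of $\lambda$. Moreover, for recurrent $z\in U$,
\[
L_z(t)\to\ker\lambda_z\qquad\text{as }t\to\pm\infty .
\]
\end{enumerate}
In \textup{(ii)}, the fields need only be defined up to sign.
\end{lemma}

\begin{proof}
By continuity it suffices to work at a recurrent point $z\in U$. Choose $t_k\to+\infty$, or $t_k\to-\infty$, with $z_k=\phi_{t_k}z\to z$. Take a local frame $e_1,e_2$ of $E$ near $z$ with $\omega(e_1,e_2)=1$, and let $A_k\in SL(2,\R)$ be the matrix of $d\phi_{t_k}\colon E_z\to E_{z_k}$. For every $s$,
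\begin{equation}\label{eq:cocycle}
L_z(t_k+s)=A_k^{-1}L_{z_k}(s).
\end{equation}
The curve $L_z$ is an injective immersion into a circle, so it has a limit at each end. If a subsequence of $A_k$ converged to some $A$, then by \eqref{eq:cocycle} this limit would equal $A^{-1}L_z(s)$ for every $s$. This is impossible. Hence $A_k\to\infty$.

(i) Choose the frame so that $|\Delta|^{-1/2}P$ has constant coefficients. Since $\Delta$ is invariant, the matrices $A_k$ preserve this form. They are unbounded, so the form is indefinite. Taking $e_1,e_2$ null, we get $A_k=\operatorname{diag}(\mu_k,\mu_k^{-1})$, where $|\mu_k|$ tends to $0$ or $\infty$ along a subsequence.

Each component $u$ of an invariant tensor of odd rank satisfies $u(z)=\mu_k^{\,i}\,u(z_k)$ for some odd integer $i$. Since $u(z_k)\to u(z)$, this forces $u(z)=0$.

(ii) Choose the frame with $\lambda(e_1)=1$ and $\lambda(e_2)=0$. Up to a common sign,
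\[
A_ke_1=e_1+s_ke_2,\qquad A_ke_2=e_2,\qquad |s_k|\to\infty .
\]
Let $S$ be an invariant symmetric $2$-tensor, with components $S_{ij}$ at $z$ and $S_{ij}^k$ at $z_k$. Then
\[
\pm S_{22}=S^k_{22},\qquad \pm S_{12}=S^k_{12}+s_kS^k_{22},\qquad
\pm S_{11}=S^k_{11}+2s_kS^k_{12}+s_k^2S^k_{22}.
\]
The second equation gives $S_{22}^k\to0$, so $S_{22}=0$. By the first, $S^k_{22}=0$ for all $k$. The third now gives $S_{12}^k\to0$, so $S_{12}=0$. Thus $S$ is a multiple of $\lambda\otimes\lambda$. For a covector field $\mu$, apply this to $\mu\otimes\mu$.

Finally, choose $s$ with $L_z(s)\ne\R e_2$. Then the right side of \eqref{eq:cocycle} tends to $\R e_2=\ker\lambda_z$.
\end{proof}

\begin{proposition}\label{prop:alternative}
The function $\Delta$ is a nonpositive constant, and at least one of the following holds:
\begin{enumerate}
\item[\textup{(A)}] $(\nabla_\xi P)(\xi,\xi)=0$ for all $\xi\in E$;
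\item[\textup{(B)}] $\Delta=0$ and $D=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
On the invariant open set $\{\Delta\ne0\}$, Lemma~\ref{lem:invariants}(i) gives $\Delta<0$, $d\Delta=0$ and $\nabla P=0$. Hence $d(\Delta^2)=0$ on $N$, and $\Delta$ is constant. If it is nonzero, then (A) holds.

Suppose that $\Delta=0$, and let $U=\{P\ne0\}$. On $U$ we can write $P=\varepsilon\lambda\otimes\lambda$, where $\varepsilon=\pm1$ is locally constant and $\lambda$ is a smooth invariant covector field, defined up to sign. Apply Lemma~\ref{lem:invariants}(ii) to the symmetric part of $\nabla\lambda$. This gives
\begin{equation}\label{eq:nabla-lambda}
(\nabla_\xi\lambda)(\eta)=u\,\lambda(\xi)\lambda(\eta)+c\,\omega(\xi,\eta),
\end{equation}
where $u$ and $c$ are invariant functions, defined up to sign. In particular $d\lambda=2c\,\omega$.

By the same lemma, $du$ is a multiple of $\lambda$, we have $dc=c_1\lambda$ for an invariant function $c_1$, and $dc_1$ is a multiple of $\lambda$. Therefore
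\[
0=d(c_1\lambda)=2cc_1\,\omega .
\]
It follows that $d(c^2)=2cc_1\lambda=0$, so $c$ is locally constant on $U$.

We now use the two-dimensional identity
\begin{equation}\label{eq:two-dim}
\lambda(\eta)\omega(\xi,\zeta)-\lambda(\xi)\omega(\eta,\zeta)=\omega(\xi,\eta)\lambda(\zeta).
\end{equation}
Differentiating \eqref{eq:nabla-lambda} and skew-symmetrizing gives
\[
(\nabla^2_{\xi,\eta}\lambda-\nabla^2_{\eta,\xi}\lambda)(\zeta)=3uc\,\omega(\xi,\eta)\lambda(\zeta).
\]
The left side equals $-\lambda(R(\xi,\eta)\zeta)$, which vanishes by \eqref{eq:ricci}. Hence $uc=0$. From \eqref{eq:nabla-lambda} and \eqref{eq:two-dim} we also obtain, on $U$,
\begin{equation}\label{eq:on-U}
(\nabla_\xi P)(\xi,\xi)=2\varepsilon u\,\lambda(\xi)^3,\qquad D=3\varepsilon c\,\lambda,\qquad dD=6\varepsilon c^2\,\omega .
\end{equation}

Since $D$ is a smooth invariant covector field on all of $N$, we have $dD=q\,\omega$ for a smooth function $q$ on $N$. By \eqref{eq:on-U}, $q$ is locally constant on $U$. On the interior of $N\setminus U$, both $D$ and $q$ vanish. Thus $dq=0$ on a dense set, and $q$ is constant.

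If $q\neq0$, then $U$ is dense and $c\ne0$ on $U$. So $u=0$, and (A) follows from \eqref{eq:on-U}. If $q=0$, then $c=0$ on $U$. So $D$ vanishes on a dense set, and (B) holds.
\end{proof}

In case (B), the tensor $P$ may vanish on a large set. We handle this set by using the developing map.

\begin{proposition}\label{prop:minkowski}
In case \textup{(B)}, the centred system is of type \textup{(b)}.
\end{proposition}

\begin{proof}
We use the maps of Lemma~\ref{lem:develop}. The open set $U=\{P\ne0\}$ is nonempty by Lemma~\ref{lem:ellipse}, and $P=\varepsilon\lambda\otimes\lambda$ on it. Let $\mathcal R\subset\hat N$ be the preimage of the set of recurrent points of $U$.

\emph{Step 1: The map $\dev$ is a diffeomorphism onto a convex set.}
Locally, the paths are exactly the preimages of great circles, with both orientations. They are therefore extremals both of $F(y)+\beta(y)$ and of $F(-y)-\beta(y)$, for a local primitive $\beta$ of $\Omega$. The Euler--Lagrange equations are linear in the Lagrangian. Hence the paths are the geodesics of the Finsler metric
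\[
F^s(y)=F(y)+F(-y).
\]
This metric is complete, since $F^s\ge F$. By the Hopf--Rinow theorem, any two points of $\tilde M$ are joined by a path.

Each curve $L_z$ is injective. By Lemma~\ref{lem:develop}(iii), $\dev$ therefore maps each compact segment of a path injectively onto a great circle arc that is shorter than a half circle. So $\dev$ is injective, and the cone $C\subset(\R^3)^*\setminus\{0\}$ over its image is open and convex. In particular, $C$ lies in an open half-space.

\emph{Step 2: The cone $C$ is a half-space.}
The linear subspace $\Lambda=\overline C\cap(-\overline C)$ has dimension at most two. Let $z\in\mathcal R$. By Lemma~\ref{lem:invariants}(ii), the curve $L_z$ covers all of $\mathbb P(E_z)$ except $\ker\lambda_z$. The path through $z$ thus develops onto an open half circle. Its endpoints are the rays of covectors $\pm p_z\in\Lambda$ with
\begin{equation}\label{eq:endpoint}
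\ker p_z=\R\Phi(z)+d\Phi(\ker\lambda_z).
\end{equation}
If $\dim\Lambda\le1$, then $\Phi$ maps $\mathcal R$ into a fixed plane through the origin. The closure of $\mathcal R$ has nonempty interior, so this contradicts Lemma~\ref{lem:develop}(i). Hence $\dim\Lambda=2$, and $C$ is an open half-space.

\emph{Step 3: The form $\omega$ is translation invariant.}
Choose unimodular linear coordinates in which $C=\{p_3>0\}$. Then $x=(p_1/p_3,p_2/p_3)$ identifies $\tilde M$ with $\R^2$, and the path through $z$ is the straight line $\Phi_1x_1+\Phi_2x_2+\Phi_3=0$. Write
\[
\Phi=\rho^{-1}(\cos\theta,\sin\theta,s),\qquad \rho>0 .
\]
Then $(\theta,s)\in\R^2$ are global coordinates on the orbit space of $\hat N$, which is the universal cover of the space of oriented lines. By Lemma~\ref{lem:develop}(i),
\[
\omega=\rho^{-3}\,d\theta\wedge ds .
\]

For $z\in\mathcal R$, the covector $p_z\in\Lambda$ annihilates $(0,0,1)$. By \eqref{eq:endpoint}, this gives $\ker\lambda_z=\R\,\partial_s$. Thus $P(\partial_s,\cdot)=0$ over $U$, by continuity. The same holds outside $U$, where $P=0$.

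Lemma~\ref{lem:develop}(ii) now shows that $\nu$ depends only on $\theta$, and that
\[
\rho=\nu_1(\theta)\cos\theta+\nu_2(\theta)\sin\theta+\nu_3(\theta)\,s .
\]
Since $\rho>0$ for all $s\in\R$, we have $\nu_3=0$. So $\rho$ depends only on $\theta$. A translation of $\R^2$ fixes $\theta$ and adds a function of $\theta$ to $s$, and therefore preserves $\omega$.

\emph{Step 4: The metric.}
The pull-back of $-\omega$ to $T\R^2\setminus0$ is $d(F_{y^j}dx^j)+\Omega$. Its value on $(\partial_{y^i},\partial_{x^j})$ is $F_{y^iy^j}$, which is therefore independent of $x$. Hence $F(x,\cdot)-F(0,\cdot)$ is linear, and the dual discs are translates of one another. So the centred metric $F_0$ is independent of $x$. Its geodesics are straight lines, and so are the paths of $(F_0,\Omega_0)$. This forces $\Omega_0=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:magnetic}]
By Propositions~\ref{prop:alternative} and~\ref{prop:minkowski}, we may assume (A). Then $F_0$ is Riemannian by Lemma~\ref{lem:ellipse}. Apply Lemma~\ref{lem:riemannian} to the centred system. The function
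\[
\Delta=\kappa+b^2-db(e)
\]
is a nonpositive constant on $N$. Its odd part vanishes, so $b$ is constant, and then so is $\kappa$. The second equation of \eqref{eq:system} gives $b(\kappa+b^2)=0$. If $b=0$, then $\kappa=\Delta\le0$, and we are in case (a) or (b). If $b\ne0$, we are in case (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The centroid form $\beta$ is canonical, so we may pass to the orientation cover. If there is a conjugate point, Lemma~\ref{lem:refocus} gives (iii). Otherwise Theorem~\ref{thm:magnetic} applies to $(F,0)$, whose centred system is $(F_0,d\beta)$ with $F=F_0+\beta$.

The dual discs of $F_0$ are translates of those of $F$, so $F_0$ has finite area. Moreover, the metric $F_0(y)+F_0(-y)\ge F(y)$ is complete. In case (a) this gives (i). In case (b), $M$ carries a complete flat Riemannian metric of finite area, defined for instance by the John ellipses of the dual discs. Hence $M$ is closed and (ii) holds.

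In case (c), $F_0=\alpha$ is a complete Riemannian metric of finite area, $|\beta|_\alpha<1$, and $d\beta=-b\,\mathrm{vol}$. Choose compactly supported functions $0\le\chi_k\le1$ with $\chi_k\to1$ pointwise and $|d\chi_k|_\alpha\le1/k$. By Stokes' theorem,
\[
|b|\int_M\chi_k\,\mathrm{vol}=\Bigl|\int_Md\chi_k\wedge\beta\Bigr|\le\frac1k\,\mathrm{vol}(M).
\]
Letting $k\to\infty$ gives $b=0$. So case (c) does not occur.

Conversely, hyperbolic and locally Minkowski metrics have constant flag curvature, and hence $W=0$. Adding a closed $1$-form does not change the geodesics, so Corollary~\ref{cor:dual} completes the proof.
\end{proof}

\section{Examples and projective flatness}\label{sec:examples}

The following examples show the role of the hypotheses.

\begin{example}[Irreversible spheres]\label{ex:katok}
Katok's metrics arise from the round sphere by Zermelo navigation with a nonzero Killing field of norm less than one. They have $K=1$ \cite{BaoRoblesShen2004}, and hence $W=0$. Their geodesics are not reversible, so they are not locally projectively flat. Thus Corollary~\ref{cor:beltrami} fails on $S^2$ without reversibility.
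\end{example}

\begin{example}[Infinite area]
Let $F$ be the Hilbert metric of a bounded, smooth, strongly convex plane domain that is not an ellipse. It is complete and reversible and has $K=-1$, so $W=0$. It is not Riemannian, and being reversible it is not of Randers type. Hence the hypothesis on the area cannot be dropped from Theorem~\ref{thm:main}.
\end{example}

\begin{example}[Horocycles]
On the unit disc let
\[
a=\frac{|dx|^2}{(1-|x|^2)^2},\qquad \beta=\frac{x^1dx^2-x^2dx^1}{1-|x|^2}.
\]
This is the two-dimensional case of the Chen--Zhao metric as presented in \cite[Example~6.2]{Feng2026}, without the exact term. Here $\kappa=-4$ and $b=-2$, so $W=0$ by Lemma~\ref{lem:riemannian}. The geodesics of $\sqrt a+\beta$ are horocycles. The magnetic system $(\sqrt a,d\beta)$ descends to every closed oriented quotient of the disc, and realizes case (c) of Theorem~\ref{thm:magnetic}.
\end{example}

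It remains to treat reversible spheres. We follow Bryant's argument for $K=1$ \cite{Bryant2006}, and use the following theorem of LeBrun and Mason \cite{LeBrunMason2002}: a smooth torsion-free connection on $\R P^2$ whose maximal unparametrized geodesics are all embedded circles is projectively flat.

\begin{proof}[Proof of Corollary~\ref{cor:beltrami}]
A locally projectively flat metric has $W=0$ by Corollary~\ref{cor:dual}. Conversely, suppose that $W=0$. The metrics in cases (i) and (ii) of Theorem~\ref{thm:main} are locally projectively flat. Passing to a cover, we may therefore assume that $M=S^2$, that $F$ is geodesically reversible, and that there are conjugate points. The metric $F(y)+F(-y)$ has the same geodesics, so we may assume that $F$ is reversible.

Let $\ell$ and $\sigma$ be as in Lemma~\ref{lem:refocus}. By reversibility, $\sigma^2=\Id$. Put $\hat\sigma(z)=\phi_{\ell(\pi z)}z$. Along the geodesic $\gamma$ with initial vector $z$, we have
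\[
\sigma(\gamma(t))=\gamma\bigl(t+\ell(\gamma(t))\bigr),\qquad L_z\bigl(t+\ell(\gamma(t))\bigr)=L_z(t).
\]
Since $L_z$ is an immersion, the function $t+\ell(\gamma(t))$ has positive derivative. Hence $\hat\sigma$ is the map induced by $d\sigma$ on tangent rays, and $\hat\sigma^2=\Id$.

Every geodesic from $x$ therefore closes up at time $\ell(x)+\ell(\sigma(x))$. By Lemma~\ref{lem:refocus}(ii), applied at $x$ and at $\sigma(x)$, it does not return to $x$ earlier. So all geodesics are simple and closed, and the minimal period is a smooth function on $N$. After a time change, the flow is a free circle action.

Its orbit space $Q$ is a closed surface. It is oriented by $\omega$, and its fundamental group is a quotient of $\pi_1(N)=\mathbb Z/2$, so $Q$ is a sphere. Reversal of geodesics is an involution of $Q$. It has no fixed point, since $\gamma(t)=\gamma(t_0-t)$ would give $\dot\gamma(t_0/2)=0$. It preserves the fibres of $\pi$ and sends $\omega$ to $-\omega$, so it preserves $\nabla$ by the uniqueness in Proposition~\ref{prop:connection}. Thus $\nabla$ descends to the quotient of $Q$, which is $\R P^2$.

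Each curve $L_z$ is onto $\mathbb P(E_z)$. So every tangent line of $Q$ is tangent to the image of some fibre $N_x$, and these images are all the geodesics of $\nabla$. Because the geodesics of $F$ are simple, each circle $N_x/\{\pm1\}$ embeds in $\R P^2$. The theorem of LeBrun and Mason now shows that $\nabla$ is projectively flat, that is, $D=0$. By Lemma~\ref{lem:develop}, $F$ is locally projectively flat.
\end{proof}

\end{document}
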